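\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb,dsfont}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\1}{{\mathds{1}}}
\newcommand{\argmax}{\mathop{\rm arg\,max}}
\newcommand{\Wass}{{\rm Wass}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\Var}{{\rm Var\,}}
\newcommand{\Cov}{{\rm Cov}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Asymptotic Independence and the KPZ Two-Point Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
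\maketitle

\begin{abstract}
We study the joint law of the increments of the KPZ fixed point on an interval at time $0$ and on an interval at time $t$, for Brownian initial data with any diffusion coefficient. When both intervals are short compared with $t^{2/3}$, we identify the first correction to independence in total variation. It is the two-point function times the product of the two total increments. For intervals of arbitrary lengths, finite or not, we determine the distance to independence up to constants. We also compute the exact asymptotics of the Wasserstein distance that Pimentel bounded by Stein's method, and we prove that the two-point function is log-concave, hence maximal at the origin.
\end{abstract}

\section{Introduction}
The large scale fluctuations of one-dimensional growth models in the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ} are expected to be governed by a single Markov process $(\fh_t)_{t\geq0}$, the KPZ fixed point \cite{MaQuRe}. For a wide class of initial profiles its spatial increments relax to those of a Brownian motion of variance $2$ \cite{BuSeSo,Pi1}. The slope $\partial_x\fh_t$ is a conserved field, so the memory of the initial profile fades only polynomially. This article determines how much of that memory is left at time $t$, and in which observables it is stored.
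\medskip

Throughout, $\fh_0=\beta\fb$, where $\fb$ is a standard two-sided Brownian motion and $\beta>0$. In the stationary case $\beta^2=2$, the correlations of the slope are described by the scaling function of Pr\"ahofer and Spohn \cite{FeSp,PrSp}. Pimentel \cite{Pi} treated all $\beta>0$ by Malliavin calculus. Let $\cA_2$ be an Airy$_2$ process independent of $\fb$, and put
\begin{equation}\label{DefZ}
Z:=\argmax_{z\in\R}\left\{\beta\fb(z)+\cA_2(z)-z^2\right\}\,,\qquad g_\beta(x):=\Var\fh_1(x)\,.
\end{equation}
He showed that $Z$ has density $f_\beta=g''_\beta/(2\beta^2)$, and that the linear observables $X^\phi_t=\int\phi\,\partial_x\fh_t\,dx$ satisfy
\begin{equation}\label{TwoPoint}
\E\left[X_0^{\phi_1}X_t^{\phi_2}\right]=\frac{\beta^2}{t^{2/3}}\int_{\R^2}\phi_1(y)\phi_2(x)f_\beta\left(\frac{x-y}{t^{2/3}}\right)dx\,dy\,.
\end{equation}
He then used Stein's method to compare the law $\theta_t$ of $(X_0^{\phi_1},X_t^{\phi_2})$ with the product $\eta_t$ of its marginals, in the Wasserstein distance:
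\begin{equation}\label{OldBound}
\Wass(\eta_t,\theta_t)\leq\frac{\beta}{\|\phi_1\|_{\LL^2(\R)}}\sqrt{\frac\pi2}\;\E\int_\R|\psi_1(y)|\,|\phi_2'(y+t^{2/3}Z)|\,dy\,,\qquad\psi_1(y)=\int_0^y\phi_1\,.
\end{equation}
For test functions of bounded support, the right side tends to zero only if $\phi_1$ has zero integral on each half-line. It is then of order $t^{-2/3}$, provided that $g''_\beta$ is bounded. The inequality $g_\beta''\leq g_\beta''(0)$ was proposed in \cite{Pi} and left open for general $\beta$.
\medskip

Our main result (Theorem \ref{Expansion}) replaces this upper bound by an expansion, and the two linear observables by entire paths. Let $U$ be the increment process of $\fh_0$ on $I=[u,u+a]$ and let $V$ be that of $\fh_t$ on $J=[v,v+b]$. If $a,b=o(t^{2/3})$ then, uniformly over measurable $H$ with $|H|\leq1$,
\begin{equation}\label{IntroExp}
\E H(U,V)-\E H(\tilde U,V)=\frac{f_\beta\left((v-u)t^{-2/3}\right)}{2t^{2/3}}\,\E\big[H(U,W)\,U(a)\,W(b)\big]+o\left(\frac{\sqrt{ab}}{t^{2/3}}\right)\,.
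\end{equation}
Here $\tilde U$ is an independent copy of $U$, and $W$ is an independent Brownian motion of variance $2$. To first order, then, the two paths communicate only through their total increments. For fixed intervals and bounded $F,G$, \eqref{IntroExp} extends \eqref{TwoPoint} to nonlinear observables:
$$\lim_{t\to\infty}t^{2/3}\,\Cov\big(F(U),G(V)\big)=\frac{g''_\beta(0)}{2}\,\dot F\,\dot G\,,$$
where $\dot F$ and $\dot G$ are the derivatives at $\rho=0$ of $\E F(U+\rho\,{\rm id})$ and $\E G(W+\rho\,{\rm id})$. For the observables in \eqref{OldBound} we get (Theorem \ref{WassLimit})
$$\lim_{t\to\infty}t^{2/3}\,\Wass(\eta_t,\theta_t)=\frac{g''_\beta(0)}{\sqrt{2\pi}}\;\frac{\left|\int\phi_1\int\phi_2\right|}{\big(\beta^2\|\phi_1\|_{\LL^2(\R)}^2+2\|\phi_2\|^2_{\LL^2(\R)}\big)^{1/2}}\,.$$
In particular, the distance is $o(t^{-2/3})$ in all the cases above in which \eqref{OldBound} decays.
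\medskip

We also remove the restriction on the lengths (Theorem \ref{AllScales}). If $I$ and $J$ are within distance $O(t^{2/3})$ of each other, and $a,b\in(0,\infty]$ are arbitrary, the total variation distance to independence is comparable to
$$\sqrt{\left(1\wedge at^{-2/3}\right)\left(1\wedge bt^{-2/3}\right)}\,.$$
So asymptotic independence holds exactly when one of the two intervals is $o(t^{2/3})$. The other may be the whole line.
\medskip

Finally, $f_\beta$ is log-concave for every $\beta\geq0$ (Theorem \ref{LogCon}). This covers the Pr\"ahofer-Spohn function and the polymer endpoint density of \cite{MoQuRe}. It proves that $g''_\beta\leq g''_\beta(0)$, and it gives the convergence to Chernoff's density as $\beta\to\infty$ that was also anticipated in \cite{Pi}. The essential input is the log-concavity of the Airy$_2$ process, due to Baslingker, Krishnapur and Madiman \cite{BaKrMa}. For Chernoff's density itself see \cite{BaWe,ZhZh}.
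\medskip

The closest earlier work is \cite{Pi}, where the rate $t^{-2/3}$ was proposed. Its method can be rearranged to give an upper bound of that order for linear observables once $g_\beta''$ is bounded. What we add is the limit, the lower bounds and the passage to paths. L\'opez and Pimentel \cite{LoPi} proved the analogues of \eqref{TwoPoint} and \eqref{OldBound} for the KPZ equation, and the Stein bound was generalized in \cite{BaMa,Tu}. Total variation comparisons with the stationary process on short intervals appear in \cite{BaBuSe,BuSeSo}. The recent articles \cite{ChPu,GuQuXi} concern correlations of heights for flat initial data. To our knowledge, none of the four theorems below has been proved before.
\medskip

The proofs adapt several known ideas. Trapping increments between two stationary profiles goes back to Cator and Pimentel \cite{CaPi}, and we do it with the stationary horizon \cite{Bu,BuSeSo,SeSo}. The two-sided estimate in Lemma \ref{Hit} follows an idea of Bal\'azs, Busani and Sepp\"al\"ainen \cite{BaBuSe0}. Replacing an observable by its projection on the conserved field is the Boltzmann-Gibbs principle \cite{BrRo}, and doubling the scale step by step is a device used in \cite{GoJa}. Two things are not obtained here: an explicit rate for the error in \eqref{IntroExp}, and the exact constant when one interval has length of order $t^{2/3}$ or more.

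\paragraph{\bf Organization}
Section \ref{KPZ} lists the known facts that we use and states the theorems. Section \ref{Est} contains the estimates on the Airy sheet. Theorem \ref{LogCon} is proved in Section \ref{LC}, and Theorems \ref{Expansion}, \ref{AllScales} and \ref{WassLimit} in Section \ref{Chaos}.

\section{The KPZ Fixed Point}\label{KPZ}

We realize the KPZ fixed point on a directed landscape $\cL$ independent of $\fh_0$ \cite{DaOrVi,NiQuRe}:
$$\fh_t(x)=\max_{z\in\R}\left\{\fh_0(z)+\cL(z,0;x,t)\right\}\,.$$
The pair $(\fh_0,\fh_t)$ has the law of $\big(t^{1/3}\fh_0(t^{-2/3}\cdot),t^{1/3}\fh_1(t^{-2/3}\cdot)\big)$, so the proofs take place at $t=1$. Write
$$\cL(z,x):=\cL(z,0;x,1)=\cA(z,x)-(z-x)^2\,,\qquad T\ff(x):=\max_{z\in\R}\left\{\ff(z)+\cL(z,x)\right\}\,,$$
where $\cA$ is the Airy sheet. Increments are denoted by $\ff[x,y]:=\ff(y)-\ff(x)$, or by $\ff[K]$ if $K=[x,y]$. We set $\|\ff\|_*:=\sup_z|\ff(z)|/(1+|z|)$, and recall that $\|\fb\|_*$ has Gaussian tails. For random variables, $\|\cdot\|_p$ is the $\LL^p$ norm. The constants $C,c>0$ may change from line to line and depend only on $\beta$, unless stated otherwise.
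\medskip

We use the following results.
\begin{itemize}
\item[(F1)] The field $\cA$ is continuous, and $\cA(\cdot,0)$ is an Airy$_2$ process. The law of $\cA$ is invariant under translations of $\R^2$ and under exchange of the two variables. For $x\leq x'$, the function $z\mapsto\cL(z,x')-\cL(z,x)$ is nondecreasing \cite[Lemmas 9.1 and 10.2]{DaOrVi}.
\item[(F2)] The variable $\fM:=\sup_{z,x}|\cA(z,x)|/(1+|z|+|x|)$ satisfies $\P[\fM>m]\leq Ce^{-cm}$. This is a weak form of \cite[Corollary 10.7]{DaOrVi}.
\item[(F3)] For $\mu>0$, let $B^\pm$ be independent two-sided Brownian motions with variance $2$ and drifts $\pm2\mu$. Put
\begin{equation}\label{Horizon}
M(x):=\sup_{y\leq x}\left(B^+-B^-\right)(y)\,,\qquad S^-:=B^-\,,\qquad S^+:=B^-+M-M(0)\,.
\end{equation}
We call any pair with the law of $(S^-,S^+)$ a $\mu$-horizon. The process $S^+$ is a Brownian motion with variance $2$ and drift $2\mu$. If the pair is independent of $\cL$, then $(TS^--TS^-(0),TS^+-TS^+(0))$ is again a $\mu$-horizon. Likewise $T(\sqrt2\fb)$ has the increments of $\sqrt2\fb$, in law \cite[Theorem 2.1 and Appendix D]{BuSeSo}.
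\item[(F4)] If $\ff$ is continuous and $\|\ff\|_*<\infty$, the law of $T\ff-T\ff(0)$ on $[0,2]$ is absolutely continuous with respect to that of a Brownian motion of variance $2$ \cite[Theorem 1.2]{SaVi}.
\item[(F5)] The finite-dimensional distributions of $\cA_2$ are log-concave \cite{BaKrMa}.
\item[(F6)] The maximizer $Z$ is a.s. unique, and its law is symmetric and has no atoms (\cite{Pi} for $\beta>0$, \cite{CoHa,MoQuRe} for $\beta=0$). For $\beta>0$ we have $g'_\beta(x)=\beta^2(2\P[Z\leq x]-1)$ and $\sup_{[0,2]}|\fh_1|\in\LL^2$, and \eqref{TwoPoint} holds for step functions whenever $Z$ has a density $f_\beta$ \cite{Pi}.
\end{itemize}

\begin{thm}\label{LogCon}
For every $\beta\geq0$, $Z$ has an even log-concave density $f_\beta$. If $\beta>0$ then $f_\beta$ is continuous and positive on $\R$, and $0<g''_\beta=2\beta^2f_\beta\leq g''_\beta(0)$. Moreover,
$$\lim_{\beta\to\infty}\frac{g''_\beta(\beta^{2/3}x)}{2\beta^{4/3}}=f_{\rm Ch}(x)\quad\mbox{uniformly in }x\,,$$
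where $f_{\rm Ch}$ is the density of $\argmax_z\{\fb(z)-z^2\}$.
\end{thm}

From now on $\beta>0$. For $I=[u,u+a]$ and $J=[v,v+b]$, with $a,b>0$, define
$$U:=\big(\fh_0[u,u+y]\big)_{0\leq y\leq a}\,,\qquad V:=\big(\fh_t[v,v+y]\big)_{0\leq y\leq b}\,.$$
For unbounded closed intervals, $U$ and $V$ are the families of all increments of $\fh_0$ on $I$ and of $\fh_t$ on $J$. Let $\theta_t^{I,J}$ be the law of $(U,V)$ and let $\eta_t^{I,J}$ be the product of its marginals. Their total variation distance is
$$\TV_t(I,J):=\frac12\sup_{|H|\leq1}\left|\theta_t^{I,J}(H)-\eta_t^{I,J}(H)\right|\,.$$
It costs nothing to allow some unbounded test functions. Call a measurable $H$ \emph{admissible} if $|H(\omega_1,\omega_2)|\leq\Psi(\omega_1)$ for some $\Psi$ with $\|\Psi(U)\|_{16}\leq1$. As before, $W$ is a Brownian motion of variance $2$ on $[0,b]$, independent of everything else.

\begin{thm}\label{Expansion}
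For every $\delta>0$ there is $\epsilon=\epsilon(\beta,\delta)>0$ with the following property. If $t>0$, $u,v\in\R$ and $a,b\leq\epsilon t^{2/3}$, then for every admissible $H$, with $\xi=(v-u)t^{-2/3}$,
$$\left|\theta_t^{I,J}(H)-\eta_t^{I,J}(H)-\frac{f_\beta(\xi)}{2t^{2/3}}\,\E\big[H(U,W)U(a)W(b)\big]\right|\leq\delta\,\frac{\sqrt{ab}}{t^{2/3}}\,.$$
In particular,
\begin{equation}\label{TVConst}
\left|\frac{t^{2/3}}{\sqrt{ab}}\,\TV_t(I,J)-\frac{\beta f_\beta(\xi)}{\sqrt2\,\pi}\right|\leq\frac\delta2\,.
\end{equation}
\end{thm}

\begin{thm}\label{AllScales}
For all $t>0$ and all closed intervals $I,J$ of lengths $a,b\in(0,\infty]$,
$$\TV_t(I,J)\leq C\sqrt{\left(1\wedge at^{-2/3}\right)\left(1\wedge bt^{-2/3}\right)}\,.$$
If ${\rm dist}(I,J)\leq Lt^{2/3}$, the reverse inequality holds with $C$ replaced by some $c(\beta,L)>0$.
\end{thm}

The observables $X_t^\phi$ are defined as in \cite{Pi}. They are Wiener integrals if $t=0$ or $\beta^2=2$, linear combinations of increments if $\phi$ is a step function, and equal to $-\int\phi'\fh_t\,dx$ if $\phi$ is $C^1$. The distance $\Wass(\eta,\theta)$ is the supremum of $|\theta(l)-\eta(l)|$ over functions $l:\R^2\to\R$ that are $1$-Lipschitz for the Euclidean norm.

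\begin{thm}\label{WassLimit}
Let $\phi_1,\phi_2$ be nonzero elements of $\LL^2(\R)$ with bounded support. If $\beta^2\neq2$, assume that $\phi_2$ is $C^1$ or a step function. Let $\theta_t$ be the law of $(X_0^{\phi_1},X_t^{\phi_2})$ and $\eta_t$ the product of its marginals. With $\sigma_1=\beta\|\phi_1\|_{\LL^2(\R)}$ and $\sigma_2=\sqrt2\|\phi_2\|_{\LL^2(\R)}$,
$$\lim_{t\to\infty}t^{2/3}\,\Wass(\eta_t,\theta_t)=\frac{g''_\beta(0)}{\sqrt{2\pi(\sigma_1^2+\sigma_2^2)}}\left|\int_\R\phi_1\int_\R\phi_2\right|\,.$$
\end{thm}

The plan for Theorem \ref{Expansion}, at $t=1$, is as follows. Suppose that we resample the Brownian bridge of $\fh_0$ on an interval $K$. This can change $V$ only if two rare events both occur: some maximizer falls in $K$, and the increments of $\cL(z,\cdot)$ on $J$ depend on $z$. We show that the probability of a change is at most $C|K|^{2/3}\sqrt b$ (Lemma \ref{Change}). Since $2/3>1/2$, we can double $K$ repeatedly, starting near $I$, and replace the dependence on $U$ by a linear dependence on $\fh_0[K]$, where $K$ is small but fixed (Lemma \ref{Initial}). We are then free to slide $J$ and average over its position. In this average only the first Wiener chaos of the observable at time $1$ survives (Lemma \ref{Final}). What remains is a covariance of two linear observables, which \eqref{TwoPoint} evaluates.

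\section{$\LL^p$ Estimates for the Airy Sheet}\label{Est}

We start by locating the maximizers.

\begin{lem}\label{Loc}
Suppose that $z$ maximizes $\ff+\cL(\cdot,x)$ and that $|z|\wedge|x|\leq2$. Then $|z|\vee|x|\leq4(\|\ff\|_*+\fM)+5$.
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Loc}}
Put $m=\|\ff\|_*+\fM$ and $d=|z-x|$. Comparing the values at $z$ and at $x$ gives $d^2\leq m(2+|z|+3|x|)\leq m(10+3d)$. This forces $d\leq4m+3$.

\hfill$\Box$\\

\begin{lem}\label{Sandwich}
Let $\mu\geq1$. On an extension of the probability space there are a $\mu$-horizon $(S^-,S^+)$, independent of $\fh_0$, and an event $E_\mu$ with $\P[E_\mu^c]\leq Ce^{-c\mu}$, on which
$$S^-[x,x']\leq\cL(z,x')-\cL(z,x)\leq S^+[x,x']\quad\mbox{ for all }z,x,x'\in[-\mu/4,\mu/4]\mbox{ with }x\leq x'\,.$$
The same statement holds, with another horizon and another event, for $\cL(x',z)-\cL(x,z)$.
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Sandwich}}
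Take a $\mu$-horizon $(\ff^-,\ff^+)$ independent of everything else, and let $S^\pm=T\ff^\pm-T\ff^\pm(0)$. This is a $\mu$-horizon by (F3). Write $\ff^\pm(z)=\hat\ff^\pm(z)\pm2\mu z$, and set
$$m:=\fM+\|\hat\ff^-\|_*+\|\hat\ff^+\|_*\,,\qquad E_\mu:=\{m<\mu/22\}\,.$$
The bound on $\P[E^c_\mu]$ follows from (F2). Fix $|x|\leq\mu/4$ and put $z_0=x+\mu$. Up to a term that does not depend on $z$, the function $\ff^+(z)+\cL(z,x)$ equals $\hat\ff^+(z)+\cA(z,x)-(z-z_0)^2$. Hence, for a maximizer $z_+$ and $d=|z_+-z_0|$,
$$d^2\leq m\left(2+|z_+|+|z_0|+2|x|\right)\leq m(d+5\mu)\,.$$
On $E_\mu$ this implies $d<\mu/2$, and so $z_+\geq\mu/4$. By (F1), for $x'\geq x$ and $z\leq\mu/4$,
$$S^+[x,x']\geq\cL(z_+,x')-\cL(z_+,x)\geq\cL(z,x')-\cL(z,x)\,.$$
In the same way, a maximizer of $\ff^-+\cL(\cdot,x')$ is at most $-\mu/4$ when $|x'|\leq\mu/4$, which gives the lower bound. The last statement follows from the symmetry in (F1).

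\hfill$\Box$\\

For $\lambda>0$, the function $D_\lambda(x):=\cL(\lambda,x)-\cL(-\lambda,x)$ is nondecreasing. Suppose that $D_\lambda[x,x+b]=0$. By (F1), the increments of $\cL(z,\cdot)$ on $[x,x+b]$ are then the same for all $|z|\leq\lambda$. They are also the increments of $T\ff$, for any $\ff$ whose maximizers over that window lie in $[-\lambda,\lambda]$. Together with Lemma \ref{Loc}, this shows the following. If $[x,x+b]\subseteq[0,2]$ and $\lambda\geq4(\|\ff\|_*\vee\|\ff'\|_*+\fM)+5$, then
\begin{equation}\label{Coal}
T\ff\mbox{ and }T\ff'\mbox{ have different increments on }[x,x+b]\ \Longrightarrow\ D_\lambda[x,x+b]>0\,.
\end{equation}
For $0<b\leq1$ we measure these exceptional windows by
$$N_\lambda(b):=\frac1{\sqrt b}\,{\rm Leb}\left\{x\in[0,1]\,:\,D_\lambda[x,x+b]>0\right\}\,.$$

\begin{lem}\label{Windows}
Let $\Lambda>0$ be a random variable, possibly dependent on $\cL$, with $\P[\Lambda>m]\leq C_1e^{-c_1m}$. Then $\|N_\Lambda(b)\|_8\leq C$ for all $b\leq1$, where $C$ depends only on $C_1$ and $c_1$.
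\end{lem}

\paragraph{\bf Proof of Lemma \ref{Windows}}
For a $\mu$-horizon with $\mu\geq1$, define $\tilde N_\mu$ like $N_\lambda(b)$, with $S^+-S^-$ in place of $D_\lambda$. We claim that
\begin{equation}\label{HorCount}
\|\tilde N_\mu\|_{16}\leq C\mu\,.
\end{equation}
In the notation of \eqref{Horizon}, $M$ is the running maximum of $\Gamma=B^+-B^-$, a Brownian motion of variance $4$ and drift $4\mu$. Let $x_k=kb$, $n=\lfloor1/b\rfloor+1$, $A_k=\{M[x_k,x_{k+1}]>0\}$ and $\Sigma=\sum_{k=0}^n\1_{A_k}$. Then $\tilde N_\mu\leq2\sqrt b\,\Sigma$.

Let $\cF_k$ be generated by $\Gamma$ on $(-\infty,x_k]$, and let $\tau_k$ be the first time after $x_k$ at which $\Gamma$ reaches $M(x_k)$. The event $\{\tau_k\leq x_{k+1}\}$ contains $A_k$, and on it
$$M[x_k,x_{k+2}]\geq\max_{0\leq s\leq b}\Gamma[\tau_k,\tau_k+s]\,.$$
By the strong Markov property, the conditional mean of the right side is at least $2\sqrt{2b/\pi}\geq\sqrt b$. Since $x_{n+2}\leq4$, for $0\leq j\leq n$ we obtain
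$$\sqrt b\,\sum_{k=j}^n\P[A_k\mid\cF_j]\leq2\,\E\big[M[x_j,x_{n+2}]\mid\cF_j\big]\leq2\,\E\max_{[0,4]}\Gamma\leq C\mu\,.$$
As $A_k\in\cF_{k+1}$, successive conditioning gives, for every integer $p\geq1$,
$$\E\binom\Sigma p=\sum_{k_1<\dots<k_p}\P[A_{k_1}\cap\dots\cap A_{k_p}]\leq\left(C\mu/\sqrt b\right)^p\,.$$
This proves \eqref{HorCount}.

Now apply Lemma \ref{Sandwich} for all $\mu=2^j$, $j\geq3$, on a common extension. Let $j^*$ be the first $j\geq3$ such that $\Lambda\leq2^j/4$ and $E_{2^j}$ occurs. Then $\P[j^*\geq j]\leq Ce^{-c2^j}$, and $N_\Lambda(b)\leq\tilde N_{2^j}$ on $\{j^*=j\}$. Therefore
$$\|N_\Lambda(b)\|_8\leq\sum_{j\geq3}\|\tilde N_{2^j}\|_{16}\,\P[j^*=j]^{1/16}\leq C\,.$$

\hfill$\Box$\\

For a compact interval $K$, let $\Pi(K)$ be the event that, for some $x\in\R$ and some $h\in[0,1]$, the function $z\mapsto\fh_0(z)-2hz+\cL(z,x)$ has a maximizer in $K$.

\begin{lem}\label{Hit}
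If $K$ has length $r\leq1$, then $\P[\Pi(K)]\leq Cr\log^4(e/r)$.
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Hit}}
By translation invariance we may take $K=[0,r]$. Put $\ell=\log(e/r)$ and $\mu=C_0\ell$, with $C_0\geq8$ a large constant. Let $(S^-,S^+)$ be the horizon in the last statement of Lemma \ref{Sandwich}, and define
$$Y^-(z):=\fh_0(z)+S^-(z)-2z\,,\qquad Y^+(z):=\fh_0(z)+S^+(z)\,.$$
These are Brownian motions of variance $\beta^2+2$, with drifts $-2\mu-2$ and $2\mu$. If $C_0$ and then $C_1$ are large enough, the following three conditions hold outside an event of probability at most $Cr$:
\begin{itemize}
\item the event in the last statement of Lemma \ref{Sandwich} occurs;
\item $4(\|\fh_0\|_*+2+\fM)+5\leq\mu/4$;
\item the oscillations of $Y^-$ and $Y^+$ on $K$ are at most $s:=C_1\ell\sqrt r$.
\end{itemize}
Assume that they hold, and that $z^*\in K$ maximizes $F(z)=\fh_0(z)-2hz+\cL(z,x)$. By Lemma \ref{Loc}, $|x|\leq\mu/4$. Hence $Y^-[z,z']\leq F[z,z']\leq Y^+[z,z']$ for $-1\leq z\leq z'\leq2$. It follows that $Y^-\leq Y^-(z^*)$ on $[r,r+1]$ and $Y^+\leq Y^+(z^*)$ on $[-1,0]$. Thus
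$$\chi^-:=\max_{[r,r+1]}Y^--Y^-(r)\leq s\qquad\mbox{and}\qquad\chi^+:=\max_{[-1,0]}Y^+-Y^+(0)\leq s\,.$$
In \eqref{Horizon}, the restriction of $S^+$ to $(-\infty,0]$ is a function of $B^\pm$ on $(-\infty,0]$. It is therefore independent of the increments of $S^-$ on $[0,\infty)$. Consequently $\chi^-$ and $\chi^+$ are independent. If $\mathsf N$ is the standard normal distribution function and $\gamma\geq0$, then
$$\P\left[\max_{0\leq y\leq1}\{\sigma\fb(y)-\gamma y\}\leq s\right]=\mathsf N\left(\frac{\gamma+s}\sigma\right)-e^{-2\gamma s/\sigma^2}\,\mathsf N\left(\frac{\gamma-s}\sigma\right)\leq\frac s\sigma+\frac{2\gamma s}{\sigma^2}\,.$$
So $\P[\chi^\pm\leq s]\leq C\mu s$, and $\P[\Pi(K)]\leq Cr+C\mu^2s^2\leq Cr\ell^4$.

\hfill$\Box$\\

The next lemma combines the two estimates. Lemma \ref{Windows} controls an average over windows, whereas we need a single window. To pass from one to the other we shift the Airy sheet in its second variable, which leaves the initial data untouched.

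\begin{lem}\label{Change}
Let $\fh_0$ and $\fh_0'$ be two copies of $\beta\fb$, coupled in any way, and let $\Phi\geq0$ be a random variable. Assume that $(\fh_0,\fh'_0,\Phi)$ is independent of $\cL$. Let $V$ and $V'$ be the increments of $T\fh_0$ and $T\fh_0'$ on an interval $J$ of length $b\in(0,\infty]$. Then
$$\E\left[\Phi\,\1_{\{V\neq V'\}}\right]\leq C\,\kappa\,\|\Phi\|_8\sqrt{b\wedge1}\,,$$
where one may take:
\begin{enumerate}
\item $\kappa=1$, always;
\item $\kappa=r^{2/3}$, if $\fh_0-\fh_0'$ is constant on the complement of a deterministic compact interval $K$ of length $r\leq1$;
\item $\kappa=e^{-cd}$, if $J=[0,b]$, $b\leq1$, and $\fh_0=\fh_0'$ on $[-d,d]$.
\end{enumerate}
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Change}}
For $h\in[0,1]$ put $\ff_h(z)=\fh_0(z)-2hz$ and $\ff'_h(z)=\fh'_0(z)-2hz$. In case 2, let $\Pi$ be the union of $\Pi(K)$ and the corresponding event for $\fh_0'$. Off $\Pi$, the maxima that define $T\ff_h$ and $T\ff_h'$ are all attained outside $K$, so $T\ff_h-T\ff'_h$ is constant for every $h$. By Lemma \ref{Hit}, $\P[\Pi]^{3/4}\leq Cr^{2/3}$. For $b>1$, cases 1 and 2 now follow from H\"older's inequality.

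Let $b\leq1$, and translate so that $J=[0,b]$. By (F1), the field
$$\cL^h(z,x):=\cA(z,x+h)-(z-x)^2=\cL(z,x+h)-2hz+2hx+h^2$$
has the same law as $\cL$. If $V$ and $V'$ are computed from $\cL^h$, the event $\{V\neq V'\}$ becomes
$$Q_h:=\left\{T\ff_h\mbox{ and }T\ff_h'\mbox{ have different increments on }[h,h+b]\right\}\,.$$
Hence
$$\E\left[\Phi\,\1_{\{V\neq V'\}}\right]=\E\left[\Phi\int_0^1\1_{Q_h}\,dh\right]\,.$$
Let $\Lambda=4(\|\fh_0\|_*+\|\fh_0'\|_*+\fM)+13$, which has an exponential tail. By \eqref{Coal}, the integral is at most $\sqrt b\,N_\Lambda(b)$. It also vanishes outside an event $Q$, where $Q$ is the whole space in case 1, $Q=\Pi$ in case 2, and $Q=\{\Lambda>d\}$ in case 3 (by Lemma \ref{Loc}). By H\"older's inequality the expectation is at most
$$\sqrt b\,\|\Phi\|_8\,\|N_\Lambda(b)\|_8\,\P[Q]^{3/4}\,,$$
and Lemma \ref{Windows} finishes the proof.

\hfill$\Box$\\

\section{Log-concavity basics}\label{LC}

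A probability measure $m$ on $\R^n$ is log-concave if $m(sA+(1-s)B)\geq m(A)^sm(B)^{1-s}$ for all Borel sets $A,B$ and all $s\in(0,1)$. This class contains the Gaussian laws and is closed under convolution and weak limits. A law on $\R$ without atoms is log-concave if and only if it has a log-concave density \cite{SaWe}. If log-concave densities converge weakly to a continuous density, then they converge uniformly \cite[Proposition 2]{CuSa}.

\paragraph{\bf Proof of Theorem \ref{LogCon}}
The process $X=\beta\fb+\cA_2$ has stationary increments. By (F5), its finite-dimensional distributions are log-concave. For $\epsilon>0$ define
$$q_\epsilon(z):=\P\left[X(y)-X(0)\leq y^2+2zy\ \mbox{ for all }y\in\epsilon\ZZ\right]\,.$$
First impose the constraints only for $|y|\leq n$. They are linear jointly in $X$ and $z$, so they define sets $A_z$ in a finite-dimensional space with $sA_z+(1-s)A_{z'}\subseteq A_{sz+(1-s)z'}$. The probability of $A_z$ is therefore a log-concave function of $z$. Letting $n\to\infty$, we see that $q_\epsilon$ is log-concave.

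By stationarity of the increments, $q_\epsilon(z)$ is the probability that $z$ maximizes $X(y)-y^2$ over $y\in z+\epsilon\ZZ$. The maximizer over a fixed grid is a.s. unique, because increments of $X$ have continuous laws (for $\beta=0$, see \cite{CoHa}). Let $Z_\epsilon$ be the maximizer over $\epsilon(\zeta+\ZZ)$, where $\zeta$ is independent and uniform on $[0,1)$. Averaging over $\zeta$ shows that $Z_\epsilon$ has density $q_\epsilon/\epsilon$. Since $X(y)-y^2$ is continuous, tends to $-\infty$ and has a unique maximizer, $Z_\epsilon\to Z$ a.s. as $\epsilon\to0$. So the law of $Z$ is log-concave. By (F6) it has an even log-concave density, and such a density is maximal at $0$.

Let $\beta>0$, and let $\psi\geq0$ be a nonzero smooth function supported in a compact interval $K$ that does not contain $0$. If $\fb$ is replaced by $\fb+n\psi$, the maximizer lies in $K$ with probability tending to one as $n\to\infty$. The laws of $\fb+n\psi$ and $\fb$ are equivalent by the Cameron-Martin theorem, so $\P[Z\in K]>0$. Thus $Z$ has full support, and its log-concave density is positive and continuous on $\R$. Now (F6) gives $g''_\beta=2\beta^2f_\beta$.

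Finally, by Brownian scaling, $\beta^{-2/3}Z$ has the law of
$$\argmax_{z\in\R}\left\{\fb(z)+\beta^{-4/3}\cA_2(\beta^{2/3}z)-z^2\right\}\,.$$
For $\beta\geq1$ the middle term is at most $\beta^{-2/3}\fM(1+|z|)$ in absolute value. Hence the log-concave densities $\beta^{2/3}f_\beta(\beta^{2/3}\cdot)$ converge weakly to $f_{\rm Ch}$. The latter is continuous \cite{BaWe}, so the convergence is uniform.

\hfill$\Box$\\

\section{Wiener chaos basics}\label{Chaos}

Let $p_n$ be the Hermite polynomials, orthonormal for the standard Gaussian law, so that $p_0=1$ and $p_1(x)=x$. We recall three classical facts \cite{Ja}. Let $(X,Y)$ be a pair of standard Gaussian variables with correlation $\varrho\in(0,1)$. First, $\E[p_n(X)\mid Y]=\varrho^np_n(Y)$. Second, the law of $(X,Y)$ has density
$$m_\varrho(x,y)=\sum_{n\geq0}\varrho^np_n(x)p_n(y)$$
with respect to the product of its marginals (Mehler's formula). Third, $\|p_n(X)\|_{16}\leq15^{n/2}$ (hypercontractivity). It follows that, for \emph{independent} standard Gaussian variables $X,Y$ and $\varrho\leq1/32$,
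\begin{equation}\label{Mehler}
\|m_\varrho(X,Y)-1\|_{16}\leq C\varrho\,,\qquad\|m_\varrho(X,Y)-1-\varrho XY\|_{16}\leq C\varrho^2\,.
\end{equation}

In the two lemmas below $t=1$, and we write $\theta=\theta_1^{I,J}$ and $\eta=\eta_1^{I,J}$. The first lemma linearizes the dependence on the initial profile.

\begin{lem}\label{Initial}
Let $K\supseteq I$ be a compact interval of length $R\in[2^{10}a,1]$, and let $J$ have any length $b\in(0,\infty]$. For an admissible $H$ define
\begin{equation}\label{DefG}
G(\omega_2):=\frac1{\sqrt a}\,\E\big[H(U,\omega_2)U(a)\big]\,.
\end{equation}
Then $|G|\leq\beta$ and
$$\left|\theta(H)-\eta(H)-\frac{\sqrt a}{\beta^2R}\,\E\big[\fh_0[K]\,G(V)\big]\right|\leq C\sqrt{a(b\wedge1)}\left(R^{1/6}+\frac{\sqrt a}R\right)\,.$$
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Initial}}
The bound on $G$ is the Cauchy-Schwarz inequality. Choose intervals $I\subseteq K_0\subset\dots\subset K_n=K$ of lengths $r_j=2^{j-n}R$, with $2^{10}a\leq r_0<2^{11}a$. Let $\fh_0^j$ be obtained from $\fh_0$ by replacing its bridge on $K_j$ with an independent one, and then subtracting the value at the origin. Then $\fh_0^j$ is a copy of $\beta\fb$, and $\fh_0^j-\fh_0$ is constant off $K_j$. Let $V^j$ be the increments of $T\fh_0^j$ on $J$, and put $\theta^j(H)=\E H(U,V^j)$. By case 2 of Lemma \ref{Change},
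\begin{equation}\label{Step0}
|\theta(H)-\theta^0(H)|\leq2\,\E\left[\Psi(U)\1_{\{V\neq V^0\}}\right]\leq Ca^{2/3}\sqrt{b\wedge1}\,.
\end{equation}

Let $\tilde U$ be a copy of $U$ independent of everything else, and set
$$\rho_j:=m_{\sqrt{a/r_j}}\left(\frac{\tilde U(a)}{\beta\sqrt a}\,,\,\frac{\fh_0[K_j]}{\beta\sqrt{r_j}}\right)\,.$$
The variable $\fh_0[K_j]$ is the sum of $U(a)$ and a Gaussian variable independent of $U$. So the law of $(U,\fh_0[K_j])$ is that of $(\tilde U,\fh_0[K_j])$ weighted by $\rho_j$. Moreover, $U$ and $V^j$ are conditionally independent given $\fh_0[K_j]$, and $(\fh_0[K_j],V^j)$ has the law of $(\fh_0[K_j],V)$. Therefore
\begin{equation}\label{Weight}
\theta^j(H)=\E\left[H(\tilde U,V)\,\rho_j\right]\,.
\end{equation}
The original bridge of $\fh_0$ on $K_{j+1}$ is independent of $(\tilde U,\fh_0[K_{j+1}],V^{j+1})$. By the first two facts recalled above, the conditional expectation of $\rho_j$ given this triple is $\rho_{j+1}$. Thus $\E[H(\tilde U,V^{j+1})(\rho_j-\rho_{j+1})]=0$, and
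$$\theta^j(H)-\theta^{j+1}(H)=\E\left[\left(H(\tilde U,V)-H(\tilde U,V^{j+1})\right)(\rho_j-\rho_{j+1})\right]\,.$$
Apply case 2 of Lemma \ref{Change} with $\Phi=2\Psi(\tilde U)|\rho_j-\rho_{j+1}|$. By \eqref{Mehler}, $\|\Phi\|_8\leq C\sqrt{a/r_j}$, so
$$|\theta^j(H)-\theta^{j+1}(H)|\leq C\sqrt{a/r_j}\;r_j^{2/3}\sqrt{b\wedge1}=C\,r_j^{1/6}\sqrt{a(b\wedge1)}\,.$$
Summing this geometric series and adding \eqref{Step0}, we get
\begin{equation}\label{Chain}
|\theta(H)-\theta^n(H)|\leq CR^{1/6}\sqrt{a(b\wedge1)}\,.
\end{equation}

Now write
$$\rho_n=1+\frac{\tilde U(a)\,\fh_0[K]}{\beta^2R}+\zeta\,,$$
where $\E[\zeta\mid\tilde U]=0$ and $\|\zeta\|_{16}\leq Ca/R$ by \eqref{Mehler}. In \eqref{Weight}, the first term contributes $\eta(H)$ and the second contributes $\sqrt a\,(\beta^2R)^{-1}\E[\fh_0[K]G(V)]$. For the third, let $V'$ be computed with the same $\cL$ from an independent copy of $\fh_0$. Then $\E[H(\tilde U,V')\zeta]=0$, and case 1 of Lemma \ref{Change} gives
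$$\left|\E\left[H(\tilde U,V)\zeta\right]\right|\leq2\,\E\left[\Psi(\tilde U)|\zeta|\1_{\{V\neq V'\}}\right]\leq C\,\frac aR\sqrt{b\wedge1}\,.$$
Together with \eqref{Chain}, this proves the lemma.

\hfill$\Box$\\

The second lemma linearizes the observable at time $1$, after averaging over its position. Put $V_x:=(\fh_1[x,x+y])_{0\leq y\leq b}$. For a bounded measurable $G$ on $C[0,b]$ put
$$c_b(G):=\frac1{2\sqrt b}\,\E\big[G(W)W(b)\big]\,.$$

\begin{lem}\label{Final}
Fix $h\in(0,1]$ and a square integrable random variable $\Phi$. Then
$$\lim_{b\to0}\ \sup_{|G|\leq1}\left|\E\left[\Phi\left(\frac1{\sqrt b}\int_0^h\big(G(V_x)-\E G(W)\big)dx-c_b(G)\,\fh_1[0,h]\right)\right]\right|=0\,.$$
\end{lem}

\paragraph{\bf Proof of Lemma \ref{Final}}
Let $b\leq1$ and $|G|\leq1$, so that $|c_b(G)|\leq1$. Define
$$\bar G(\omega):=G(\omega)-\E G(W)-c_b(G)\,\frac{\omega(b)}{\sqrt b}\,.$$
Then $\bar G(W)$ is orthogonal to $1$ and to $W(b)$, and $\|\bar G(W)\|_2\leq1$. For $\omega\in C[0,2]$ let $\omega_x=(\omega[x,x+y])_{0\leq y\leq b}$ and
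$$Y(\omega):=\frac1{\sqrt b}\int_0^h\bar G(\omega_x)\,dx\,.$$
Let $\bar\omega$ be the restriction of $\fh_1-\fh_1(0)$ to $[0,2]$. The quantity
\begin{equation}\label{Linear}
\frac1b\int_0^h\fh_1[x,x+b]\,dx=\frac1b\int_h^{h+b}\fh_1-\frac1b\int_0^b\fh_1
\end{equation}
is bounded by $2\sup_{[0,2]}|\fh_1|$, so by (F6) it converges to $\fh_1[0,h]$ in $\LL^2$. It therefore suffices to show that $\E[\Phi Y(\bar\omega)]\to0$ uniformly in $G$. We do this in three steps.
\medskip

\emph{Step 1: weak convergence under the Wiener measure.} Let $\WW$ be the law of a Brownian motion of variance $2$ on $[0,2]$. Disjoint windows are independent under $\WW$, so $\int Y^2d\WW\leq2$. For a step function $\phi$ on $[0,2]$, let $e=\exp(\int\phi\,d\omega-\int\phi^2)$, and let $e_x$ be the same expression for $\phi\1_{[x,x+b]}$. By independence,
$$\int e\,\bar G(\omega_x)\,d\WW=\int e_x\,\bar G(\omega_x)\,d\WW\,.$$
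If $\phi$ equals a constant $k$ on $[x,x+b]$, then
$$\int\left(e_x-1-k\,\omega_x(b)\right)^2d\WW=\exp(2k^2b)-1-2k^2b=O(b^2)\,.$$
By the orthogonality properties of $\bar G$, the previous integral is then $O(b)$. The remaining values of $x$ form a set of measure $O(b)$, on which the integral is $O(1)$. Hence $\int eY\,d\WW=O(\sqrt b)$, with a constant that depends only on $\phi$. These exponentials span a dense subspace of $\LL^2(\WW)$, so
\begin{equation}\label{Weak}
\lim_{b\to0}\ \sup_{|G|\leq1}\left|\int FY\,d\WW\right|=0\qquad\mbox{for every }F\in\LL^2(\WW)\,.
\end{equation}

\emph{Step 2: $\|Y(\bar\omega)\|_2\leq C$.} By the bound on \eqref{Linear}, we need only estimate $b^{-1/2}\int_0^h(G(V_x)-\E G(W))dx$. Let $\fh_0'$ be an independent copy of $\sqrt2\fb$, and let $V_x'$ be the increments of $T\fh_0'$ on $[x,x+b]$. By (F3), $T\fh_0'$ has Brownian increments, so the same expression with $V_x'$ has second moment at most $2$. By \eqref{Coal}, the two expressions differ by at most $2N_\Lambda(b)$, where $\Lambda=4(\|\fh_0\|_*+\|\fh_0'\|_*+\fM)+5$. Lemma \ref{Windows} gives the claim.
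\medskip

\emph{Step 3: change of measure.} By (F4), the law of $\bar\omega$ has a density $m$ with respect to $\WW$. Let $\Phi_L=\Phi\,\1_{\{|\Phi|\leq L,\ m(\bar\omega)\leq L\}}$. Then
$$\E[\Phi_LY(\bar\omega)]=\int F_LY\,d\WW\,,\qquad F_L(\omega):=m(\omega)\,\E[\Phi_L\mid\bar\omega=\omega]\,,$$
and $|F_L|\leq L^2$. By \eqref{Weak} and Step 2,
$$\limsup_{b\to0}\ \sup_{|G|\leq1}\big|\E[\Phi Y(\bar\omega)]\big|\leq C\|\Phi-\Phi_L\|_2\,.$$
The right side tends to zero as $L\to\infty$.

\hfill$\Box$\\

\paragraph{\bf Proof of Theorem \ref{Expansion}}
By scaling and translation, take $t=1$ and $v=0$, so that $\xi=-u$. Consider any sequence of quadruples $(a,b,u,H)$ with $a,b\to0$ and $H$ admissible, and let $G$ be given by \eqref{DefG}. Since
$$\tfrac12\,\E\big[H(U,W)U(a)W(b)\big]=\sqrt{ab}\;c_b(G)\,,\qquad|c_b(G)|\leq\beta\,,$$
we must show that
$$\Delta:=\frac{\theta(H)-\eta(H)}{\sqrt{ab}}-f_\beta(-u)\,c_b(G)\longrightarrow0\,.$$
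Passing to a subsequence, we may assume that $-u\to\xi_0\in[-\infty,\infty]$. Fix $R\in(0,1]$.
\medskip

Suppose first that $\xi_0$ is finite. Let $K=[-\xi_0-R/2,-\xi_0+R/2]$ and $h=R/4$. Far enough along the sequence, $I+x\subseteq K$ for all $x\in[0,h]$. Translating both intervals by $x$ changes neither $\theta$ nor $\eta$. Apply Lemma \ref{Initial} to $(I+x,J+x)$ and average over $x\in[0,h]$. Since $\E\fh_0[K]=0$, this gives
$$\frac{\theta(H)-\eta(H)}{\sqrt{ab}}=\frac1{\beta^2Rh}\,\E\left[\fh_0[K]\,\frac1{\sqrt b}\int_0^h\big(G(V_x)-\E G(W)\big)dx\right]+O\left(R^{1/6}+\frac{\sqrt a}R\right)\,.$$
By Lemma \ref{Final} and \eqref{TwoPoint}, the expectation equals
$$c_b(G)\,\E\big[\fh_0[K]\,\fh_1[0,h]\big]+o(1)=c_b(G)\,\beta^2\int_K\int_0^hf_\beta(x-y)\,dx\,dy+o(1)\,.$$
Consequently
$$\limsup|\Delta|\leq CR^{1/6}+\beta\sup_{|y-\xi_0|\leq R}|f_\beta(y)-f_\beta(\xi_0)|\,.$$
The right side vanishes as $R\to0$, because $f_\beta$ is continuous by Theorem \ref{LogCon}.
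\medskip

Suppose now that $\xi_0$ is infinite. Then $f_\beta(-u)\to0$. Let $K=[u,u+R]$, so that $d={\rm dist}(0,K)\to\infty$. Let $\fh_0'$ have the same increments as $\fh_0$ off $K$, and independent ones on $K$. The corresponding $V'$ is independent of $\fh_0[K]$. By case 3 of Lemma \ref{Change},
$$\left|\E\big[\fh_0[K]\,G(V)\big]\right|=\left|\E\big[\fh_0[K]\,(G(V)-G(V'))\big]\right|\leq Ce^{-cd}\sqrt b\,.$$
Lemma \ref{Initial} gives $\limsup|\Delta|\leq CR^{1/6}$, and again we let $R\to0$.
\medskip

To obtain \eqref{TVConst}, note that the supremum of $\E[H(U,W)U(a)W(b)]$ over $|H|\leq1$ equals $\E|U(a)|\,\E|W(b)|=2\sqrt2\,\beta\sqrt{ab}/\pi$.

\hfill$\Box$\\

\paragraph{\bf Proof of Theorem \ref{AllScales}}
Take $t=1$, and let $V'$ be computed with the same $\cL$ from an independent copy of $\fh_0$. Then $(U,V')$ has law $\eta$. By case 1 of Lemma \ref{Change},
$$\TV_1(I,J)\leq\P[V\neq V']\leq C\sqrt{b\wedge1}\,.$$
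This is the upper bound when $a>2^{-10}$. When $a\leq2^{-10}$, use Lemma \ref{Initial} with $R=1$, together with
$$\left|\E\big[\fh_0[K]\,G(V)\big]\right|\leq2\beta\,\E\left[|\fh_0[K]|\,\1_{\{V\neq V'\}}\right]\leq C\sqrt{b\wedge1}\,.$$

For the lower bound, let $\delta=\frac\beta{\sqrt2\pi}f_\beta(L+1)$, which is positive by Theorem \ref{LogCon}. Let $\epsilon\leq1$ be given by Theorem \ref{Expansion} for this $\delta$. Choose subintervals $I'\subseteq I$ and $J'\subseteq J$, of lengths $a\wedge\epsilon$ and $b\wedge\epsilon$, whose left endpoints are within $L+1$ of each other. The density $f_\beta$ is even and nonincreasing on $[0,\infty)$, so \eqref{TVConst} gives
$$\TV_1(I,J)\geq\TV_1(I',J')\geq\frac\delta2\sqrt{(a\wedge\epsilon)(b\wedge\epsilon)}\geq\frac{\delta\epsilon}2\sqrt{(a\wedge1)(b\wedge1)}\,.$$

\hfill$\Box$\\

\paragraph{\bf Proof of Theorem \ref{WassLimit}}
Fix compact intervals $I$ and $J$ whose interiors contain the supports of $\phi_1$ and $\phi_2$. Then $X_1:=X_0^{\phi_1}$ is a function of $U$, and $X_t^{\phi_2}$ is a function of $V$. The latter function, evaluated at $W$, is a centred Gaussian variable $X_2$ of variance $\sigma_2^2$, independent of $X_1$.

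Let $l$ be $1$-Lipschitz. Subtracting $l(0,x_2)$ changes neither $\theta_t(l)-\eta_t(l)$ nor $\E[l(X_1,X_2)U(a)W(b)]$. After this subtraction $|l|\leq|x_1|$, so $l$ defines an admissible function once it is divided by $\|X_1\|_{16}$. By Theorem \ref{Expansion}, uniformly in $l$,
$$t^{2/3}\big(\theta_t(l)-\eta_t(l)\big)\longrightarrow\frac{f_\beta(0)}2\,\E\big[l(X_1,X_2)U(a)W(b)\big]\,.$$
We have $\E[U(a)\mid X_1]=\beta^2\sigma_1^{-2}X_1\int\phi_1$ and $\E[W(b)\mid X_2]=2\sigma_2^{-2}X_2\int\phi_2$. Hence
\begin{equation}\label{WassSup}
\lim_{t\to\infty}t^{2/3}\,\Wass(\eta_t,\theta_t)=\frac{g''_\beta(0)}{2\sigma_1^2\sigma_2^2}\left|\int\phi_1\int\phi_2\right|\,\sup_l\E\big[l(X_1,X_2)X_1X_2\big]\,.
\end{equation}
In the last expectation we may replace $l$ by $\frac14\sum_{s_1,s_2=\pm1}s_1s_2\,l(s_1x_1,s_2x_2)$. This function is $1$-Lipschitz and vanishes on both axes, so its absolute value is at most $|x_1|\wedge|x_2|$. The supremum is therefore attained at the $1$-Lipschitz function ${\rm sgn}(x_1x_2)(|x_1|\wedge|x_2|)$. Its value is
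$$\int_0^\infty\prod_{i=1}^2\E\left[|X_i|\1_{\{|X_i|>s\}}\right]ds=\frac{2\sigma_1\sigma_2}\pi\int_0^\infty e^{-\frac{s^2}2(\sigma_1^{-2}+\sigma_2^{-2})}ds=\sqrt{\frac2\pi}\,\frac{\sigma_1^2\sigma_2^2}{\sqrt{\sigma_1^2+\sigma_2^2}}\,.$$
Substituting this in \eqref{WassSup} proves the theorem.

\hfill$\Box$\\

\begin{thebibliography}{99}

\bibitem{BaWe} \textsc{Balabdaoui, F. and Wellner, J. A.} (2014). Chernoff's density is log-concave. \textit{Bernoulli} {\bf 20}, 231--244.

\bibitem{BaMa} \textsc{Bala\v{s}ev-Samarski, A. and Mansouri, A.-R.} (2026). An extension of Stein's method incorporating independence. \textit{Statist. Probab. Lett.} {\bf 237}, 110815.

\bibitem{BaBuSe0} \textsc{Bal\'azs, M., Busani, O. and Sepp\"al\"ainen, T.} (2020). Non-existence of bi-infinite geodesics in the exponential corner growth model. \textit{Forum Math. Sigma} {\bf 8}, e46.

\bibitem{BaBuSe} \textsc{Bal\'azs, M., Busani, O. and Sepp\"al\"ainen, T.} (2021). Local stationarity in exponential last-passage percolation. \textit{Probab. Theory Related Fields} {\bf 180}, 113--162.

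\bibitem{BaKrMa} \textsc{Baslingker, J., Krishnapur, M. and Madiman, M.} Log-concavity in one-dimensional Coulomb gases and related ensembles. arXiv:2412.15116.

\bibitem{BrRo} \textsc{Brox, T. and Rost, H.} (1984). Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities. \textit{Ann. Probab.} {\bf 12}, 742--759.

\bibitem{Bu} \textsc{Busani, O.} Diffusive scaling limit of the Busemann process in last passage percolation. arXiv:2110.03808.

\bibitem{BuSeSo} \textsc{Busani, O., Sepp\"al\"ainen, T. and Sorensen, E.} (2024). The stationary horizon and semi-infinite geodesics in the directed landscape. \textit{Ann. Probab.} {\bf 52}, 1--66. arXiv:2203.13242.

\bibitem{CaPi} \textsc{Cator, E. and Pimentel, L. P. R.} (2015). On the local fluctuations of last-passage percolation models. \textit{Stochastic Process. Appl.} {\bf 125}, 538--551.

\bibitem{ChPu} \textsc{Chen, L. and Pu, F.} Two-time spatial decorrelation for the flat KPZ fixed point. arXiv:2607.17113.

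\bibitem{CoHa} \textsc{Corwin, I. and Hammond, A.} (2014). Brownian Gibbs property for Airy line ensembles. \textit{Invent. Math.} {\bf 195}, 441--508.

\bibitem{CuSa} \textsc{Cule, M. and Samworth, R.} (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \textit{Electron. J. Stat.} {\bf 4}, 254--270.

\bibitem{DaOrVi} \textsc{Dauvergne, D., Ortmann, J. and Vir\'ag, B.} (2022). The directed landscape. \textit{Acta Math.} {\bf 229}, 201--285.

\bibitem{FeSp} \textsc{Ferrari, P. L. and Spohn, H.} (2006). Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process. \textit{Comm. Math. Phys.} {\bf 265}, 1--44.

\bibitem{GoJa} \textsc{Gon\c{c}alves, P. and Jara, M.} (2014). Nonlinear fluctuations of weakly asymmetric interacting particle systems. \textit{Arch. Ration. Mech. Anal.} {\bf 212}, 597--644.

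\bibitem{GuQuXi} \textsc{Gu, Y., Quastel, J. and Xian, T.} Height function covariance and point-to-line coalescence in the directed landscape. arXiv:2611.33444.

\bibitem{Ja} \textsc{Janson, S.} (1997). \textit{Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem{KPZ} \textsc{Kardar, M., Parisi, G. and Zhang, Y.-C.} (1986). Dynamic scaling of growing interfaces. \textit{Phys. Rev. Lett.} {\bf 56}, 889--892.

\bibitem{LoPi} \textsc{L\'opez, S. I. and Pimentel, L. P. R.} (2023). On the two-point function of the one-dimensional KPZ equation. \textit{Braz. J. Probab. Stat.} {\bf 37}, 455--462.

\bibitem{MaQuRe} \textsc{Matetski, K., Quastel, J. and Remenik, D.} (2021). The KPZ fixed point. \textit{Acta Math.} {\bf 227}, 115--203.

\bibitem{MoQuRe} \textsc{Moreno Flores, G., Quastel, J. and Remenik, D.} (2013). Endpoint distribution of directed polymers in $1+1$ dimensions. \textit{Comm. Math. Phys.} {\bf 317}, 363--380.

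\bibitem{NiQuRe} \textsc{Nica, M., Quastel, J. and Remenik, D.} (2020). One-sided reflected Brownian motions and the KPZ fixed point. \textit{Forum Math. Sigma} {\bf 8}, e63.

\bibitem{Pi1} \textsc{Pimentel, L. P. R.} (2021). Ergodicity of the KPZ fixed point. \textit{ALEA} {\bf 18}, 963--983.

\bibitem{Pi} \textsc{Pimentel, L. P. R.} (2022). Integration by parts and the KPZ two-point function. \textit{Ann. Probab.} {\bf 50}, 1755--1780. arXiv:2007.07726.

\bibitem{PrSp} \textsc{Pr\"ahofer, M. and Spohn, H.} (2004). Exact scaling functions for one-dimensional stationary KPZ growth. \textit{J. Stat. Phys.} {\bf 115}, 255--279.

\bibitem{SaVi} \textsc{Sarkar, S. and Vir\'ag, B.} (2021). Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \textit{Ann. Probab.} {\bf 49}, 1718--1737.

\bibitem{SaWe} \textsc{Saumard, A. and Wellner, J. A.} (2014). Log-concavity and strong log-concavity: a review. \textit{Stat. Surv.} {\bf 8}, 45--114.

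\bibitem{SeSo} \textsc{Sepp\"al\"ainen, T. and Sorensen, E.} (2023). Global structure of semi-infinite geodesics and competition interfaces in Brownian last-passage percolation. \textit{Probab. Math. Phys.} {\bf 4}, 667--760.

\bibitem{Tu} \textsc{Tudor, C. A.} Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946.

\bibitem{ZhZh} \textsc{Zhang, X. and Zhou, Q.} Chernoff's density is strongly log-concave. arXiv:2607.18619.

\end{thebibliography}

\end{document}
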